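\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{On the spiral in the IV-characteristic of stacked Josephson junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single fluxon in two coupled long Josephson junctions is studied analytically. For identical junctions, any coupling and sufficiently weak damping, we prove that the IV-characteristic starting from rest ends in an infinite logarithmic spiral. We determine the weak-damping limits of its centre, its contraction ratio and the largest bias current, and we give an explicit, asymptotically sharp speed limit. The spiral persists when the ratio $J$ of the critical currents is moved slightly to either side of $1$.
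\end{abstract}

\section{Introduction}

The phase differences in a stack of two long Josephson junctions satisfy \cite{sbp,svg}
\begin{equation}\label{pde}
\begin{array}{l}
\phi^1_{xx}-\phi^1_{tt}-\sin\phi^1-S\phi^2_{xx}=\alpha\phi^1_t-\gamma,\\
\phi^2_{xx}-\phi^2_{tt}-J^{-1}\sin\phi^2-S\phi^1_{xx}=\alpha\phi^2_t-\gamma .
\end{array}
\end{equation}
The parameters are the coupling $S\in(-1,0)$, the damping $\alpha>0$, the bias current $\gamma\in[0,1)$ and the critical current ratio $J$. By a \emph{fluxon} we mean a travelling wave in the state $[1|0]$: it joins $(\arcsin\gamma,\arcsin J\gamma)$ to $(\arcsin\gamma+2\pi,\arcsin J\gamma)$. The relation between $\gamma$ and its speed $c$ is the IV-characteristic. As in \cite{svg}, $c_+=\sqrt{1+S}$ denotes the lower Swihart velocity.

Goldobin {\it et al.} \cite{gmu} concluded, from the undamped equations and from simulations, that a fluxon can pass $c_+$ when $J<1$ and not otherwise. Susanto, Visser and van Gils \cite{svg} followed the characteristic numerically. It bends back for $J=1.5$ and runs into $c_+$ for $J=0.5$. For $J=1$ they found four turning points of a spiral whose centre lies slightly below $c_+$.

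Spirals were seen earlier in a single junction with surface losses \cite{dlb,mak}, where van den Berg {\it et al.} \cite{bgv} established them analytically. In that scalar problem the centre lies exactly at $|c|=1$, where the equation simplifies. Spirals have also been computed for the Frenkel--Kontorova chain \cite{vckx}. For the stack neither coordinate of the centre is known beforehand, and we know of no proof of the spiral, nor of any rigorous global description of the branch.

We give both. In Sec.~\ref{sec1} we show, for identical junctions and an explicit range of damping, that the branch leads to a T-point, at which the fluxon splits into two fronts joined at a saddle-focus. In Sec.~\ref{sec2} we prove the main result, the spiral for weak damping. Unequal junctions are treated in Sec.~\ref{sec3}, and Sec.~\ref{sec4} compares the results with \cite{svg}.

That a generic T-point with a saddle-focus produces a spiral is due to Bykov \cite{byk} and to Glendinning and Sparrow \cite{gs}. Continuation with preserved sign properties goes back to Rabinowitz \cite{rab}; for fronts and their splitting see Chen {\it et al.} \cite{cww}. The work here is to show that the branch of (\ref{pde}) does reach a T-point and that this point is generic.

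\section{Identical Junctions}\label{sec1}

Let $J=1$, and fix $S$. Put $\xi=x+ct$, so that $c$ has the opposite sign to that in \cite{svg}. Let $u=(\phi^1+\phi^2)/2$, $v=(\phi^1-\phi^2)/2$, $a=1-S-c^2$ and $b=c_+^2-c^2$. Then
\begin{equation}\label{ode}
au_{\xi\xi}-\alpha cu_\xi=f:=\sin u\cos v-\gamma,\qquad
bv_{\xi\xi}-\alpha cv_\xi=\cos u\sin v .
\end{equation}
With $\theta=\arcsin\gamma$, a fluxon is an orbit from $E_-=(\theta,0)$ to $E_+=(\theta+\pi,\pi)$. It satisfies $\pi\gamma=\alpha c\int(u_\xi^2+v_\xi^2)$, so either $c=\gamma=0$ or both are positive.

For $b>0$ set
\[
\tau=\xi/\sqrt b,\qquad \ve=\sqrt{b/a},\qquad \sigma=\alpha c/\sqrt b,\qquad\kappa=\ve\sigma .
\]
Then $\ve^2\le(1+S)/(1-S)<1$, and (\ref{ode}) becomes
\begin{equation}\label{sys}
u'=\ve P,\quad P'=\ve(\kappa P+f),\quad v'=Q,\quad Q'=\sigma Q+\cos u\sin v .
\end{equation}
The energy $H=\frac12(P^2+Q^2)+\cos u\cos v+\gamma u$ obeys $H'=\ve\kappa P^2+\sigma Q^2$. Its values at $E_\mp$ are $H_-=\cos\theta+\gamma\theta$ and $H_+=H_-+\pi\gamma$. The unstable eigenvalues of $E_-$ solve $\lambda_u^2-\ve\kappa\lambda_u=\ve^2\cos\theta$ and $\lambda_v^2-\sigma\lambda_v=\cos\theta$, so $\lambda_v>\max(\lambda_u,\sigma)$.

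\begin{theorem}\label{t1}
For $J=1$ and every $\alpha>0$, all fluxons satisfy
\[
c<\frac{c_+}{\sqrt{1+\alpha^2/4}} .
\]
\end{theorem}

\begin{proof}
We only use that the orbit starts at $E_-$ and that $v\not\equiv0$ is bounded. The second equation of (\ref{ode}) is linear in $v$ with coefficient $\cos u\sin v/v\ge-1$, which tends to $\cos\theta$ at $-\infty$. If $b\le0$, the limiting characteristic roots have negative real part, so $v$ cannot tend to zero at $-\infty$. Hence $b>0$. Now $\ell=v'/v$ tends to $\lambda_v>\sigma$ at $-\infty$, and $\ell'\ge\sigma\ell-1-\ell^2$. If $\sigma\ge2$, then $\ell\ge1$ for all $\tau$ and $v$ is unbounded. So $\sigma<2$, which is the claim.
\end{proof}

The threshold $\sigma=2$ is the familiar one for Fisher--KPP fronts. Next we construct the starting point of the branch, the \emph{static fluxon}.

\begin{lemma}\label{static}
Let $\sigma=\gamma=0$ and $0<\ve<1$. Up to translation there is exactly one fluxon with $u',v'\ge0$, and it has $u',v'>0$. It is nondegenerate: the problem linearized in the profile and in $\gamma$ has only translations as bounded solutions.
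\end{lemma}

\begin{proof}
Shoot from $u=v=\pi/2$ with $P,Q>0$ and $H=1$. The orbit can leave $\{u,v<\pi,\ P,Q>0\}$ through $\{u=\pi\}\cup\{Q=0\}$ or through $\{v=\pi\}\cup\{P=0\}$. The planes $\{u=\pi,P=0\}$ and $\{v=\pi,Q=0\}$ are invariant and $H=1$, so the two cases exclude each other and all exits are transversal. The first occurs for small $Q(0)$ and the second for small $P(0)$. Thus some orbit never leaves, and it tends to $E_+$. Reflection in $(\pi/2,\pi/2)$ completes it.

For any monotone fluxon, $(u',v')$ is a nonnegative solution of a cooperative linear system, hence positive. For uniqueness we slide \cite{bn}. The tails of $u$ and $v$ are asymptotic to positive multiples of $e^{-\ve|\tau|}$ and $e^{-|\tau|}$. Given two such fluxons, there is therefore a lowest translate of one that lies above the other in both components. The differences satisfy $d_1''\le\ve^2m_1d_1$ and $d_2''\le m_2d_2$, where $m_i\to1$ exponentially at $\pm\infty$. If either vanishes somewhere, it vanishes identically, and by (\ref{sys}) so does the other. Otherwise they are bounded below by multiples of the same exponentials, and the translate could be lowered.

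On a perturbation $(u'\zeta_1,v'\zeta_2)$ the quadratic form of the linearization is at least
\[
\int P^2\zeta_1'^2+Q^2\zeta_2'^2+u'v'\sin u\sin v\,(\zeta_1-\zeta_2)^2 .
\]
(There is equality for compact support; then use Fatou's lemma.) So the kernel is spanned by $(u',v')$. Since $\int u'\ne0$, the derivative with respect to $\gamma$ is not in the range.
\end{proof}

By the implicit function theorem, the fluxons near the static one form an analytic family parametrized by $c$, or by $(c,J)$ if $J$ varies too.

A \emph{connection} is a pair $\mu=(c,\gamma)$ together with the closure in $\mathbb R^4$ of a finite chain of heteroclinic orbits from $E_-$ to $E_+$. It is \emph{broken} if the chain has more than one orbit. We call the first orbit the \emph{leading} one. Connections carry the Hausdorff metric, which on fluxons gives uniform convergence up to translation. Since $H$ is a strict Lyapunov function, bounded connections whose parameters converge to a point with $0<c<c_+$ and $0<\gamma<1$ have a subsequence converging to a connection.

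The \emph{primary branch} $\cC$ is the connected component of the static fluxon in the set of fluxons with $0\le c<c_+$. A \emph{continuation path} is a continuous map $[0,\infty)\to\cC$ that starts at the static fluxon and eventually leaves every compact subset of $\cC$.

\begin{theorem}\label{t2}
Let $J=1$ and $5\alpha^2(1+S)\le2|S|$. Then $\gamma<0.99$ on $\cC$, the closure of $\cC$ among connections is compact, and continuation paths exist. Every limit point at the end of such a path is a broken connection $E_-\to F\to E_+$, where $F$ is a saddle-focus.
\end{theorem}

From now on we assume this bound on $\alpha$. As $a=b+2|S|$, it gives $\kappa^2<1/5$. Call a connection \emph{regular} if, apart from $E_\pm$, it lies in the open set
\[
\cO=\{0<v<\pi\}\cap\{u>\pi\text{ or }P>0\}.
\]
Let $\cK$ consist of the static fluxon and all regular connections with $c>0$. We shall show that $\cK$ is compact and open.

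On a regular connection $u\ge\theta$, so $H\le H_+$ yields
\begin{equation}\label{bounds}
P^2+Q^2\le4+2\pi,\qquad \gamma u\le H_++1 .
\end{equation}
On the leading orbit $P>0$ until $u$ reaches $\theta+\pi$. Indeed $f<0$ for $\pi\le u\le\theta+\pi$, so a zero of $P$ there would send $u$ back through $\pi$. On this stretch $e^{-\sigma\tau}Q$ is positive for $u\le\pi/2$ and decreasing afterwards, so $v$ turns at most once. Moreover $P\,dP/du\le\kappa P+|\sin u|-\gamma$. Put
\[
D=\int_{\pi/2}^{\pi-\theta}(\sin u-\gamma)\,du=H_--\pi\gamma/2>0 .
\]
Then $P^2\le4D+2\kappa\int P\,du$, whence $P\le2\sqrt D+\kappa(u-\theta)$. Integrating over $\theta<u<\theta+\pi$ gives
\begin{equation}\label{current}
\gamma\le 2/\pi+2\kappa\sqrt D+\pi\kappa^2/2 .
\end{equation}
If $\gamma\ge0.99$, then $D\le(\arccos\gamma)^3/3<0.001$ and the right side is below $0.98$. So $\gamma<0.99$ on $\cK$.

Consider now a sequence of regular connections with $c>0$ and $\kappa\to0$. We pass to subsequences freely, and call a locally uniform limit of translates of their orbits a \emph{limit profile}. Its parameters satisfy $\ve\sigma=0$ and $\sigma\le2$. We use the following fact repeatedly.

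\medskip\noindent
(F) \emph{If $u$ is constant on a limit profile and $\cos u\neq0$, then $v\equiv0$, or $v\equiv\pi$, or $v$ passes monotonically from one of these values to the other while $H$ grows by $2|\cos u|$.}
\medskip

\noindent Indeed, $e^{-\sigma\tau}Q$ is monotone and $v$ and $Q$ are bounded, so $Q$ has one sign and $v$ tends to equilibria at both ends.

\begin{lemma}\label{corner}
Let $(u_E,v_E)$ be $E_+$ or $(\theta+2\pi,0)$. Put $z=u-u_E$, $w=|v-v_E|$ and $N=(z^2+P^2)^{1/2}$. If $\kappa\to0$ and $\gamma\to0$, the connections cannot contain points with $0<w\to0$ and $N\le w$.
\end{lemma}

\begin{proof}
From such a point follow the orbit in a time direction in which $w$ is initially nondecreasing, until $\max(N,w)$ equals a small fixed $\delta$. Since $|f|\le|z|+\gamma w$,
\[
|N'|\le\ve(1+\kappa)N+\gamma w,\qquad w''\mp\sigma w'=(1+O(\delta^2))w .
\]
In the limit either $\ve=0$, or $\sigma=0$ and $\ve<1$. So there are constants $0<\nu_1<\nu_2$ such that $\ve(1+\kappa)<\nu_1$ and $\ell=w'/w$ satisfies $\ell'\ge\nu_2^2-\ell^2$ for $0\le\ell\le\nu_2$. Thus $\ell\ge\nu_2\tanh\nu_2\tau$. The exit time $d$ is finite, and $w(\tau)\le2\delta e^{-\nu_2(d-\tau)}$.

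As $H\to1$, the initial points tend to an equilibrium, so $d\to\infty$. Gronwall's inequality gives
\[
N(d)\le2\delta\big(e^{-(\nu_2-\nu_1)d}+\gamma/(\nu_2-\nu_1)\big)\to0 .
\]
The limit profile centred at $d$ has $u\equiv\pi$ or $2\pi$, $w(0)=\delta$ and $H\equiv1$. This contradicts (F).
\end{proof}

\begin{lemma}\label{ham}
Suppose that $\kappa\to0$ and $\ve$ has a positive limit. Then $\gamma\to0$, and the connections are eventually fluxons which converge to the solution of Lemma~\ref{static}.
\end{lemma}

\begin{proof}
Here $\sigma\to0$. We claim that a limit profile with $H\equiv H_-$ and $u(0)=\pi$ has $\gamma=0$ and is the constant $(\pi,\pi)$. There are three cases.

Suppose $0<v<\pi$. From $u\ge\theta$ we get
\[
P^2+Q^2\le2-2\cos u\cos v=4\sin^2\tfrac u2\cos^2\tfrac v2+4\cos^2\tfrac u2\sin^2\tfrac v2 .
\]
Let $B=Q+2|\cos\frac u2|\sin\frac v2$. Where $B\le0$ we have $|P|\le2|\sin\frac u2|\cos\frac v2$, and the upper right derivative of $B$ is at most
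\[
\cos u\sin v+\ve|P\sin\tfrac u2|\sin\tfrac v2+Q|\cos\tfrac u2|\cos\tfrac v2\le-(1-\ve)\sin^2\tfrac u2\,\sin v .
\]
The limit system is reversible, so we may assume $B(0)=Q(0)\le0$. Then $B$ becomes negative and never increases. Since $v'\le B$, $v$ reaches zero, a contradiction.

Suppose $v\equiv0$. If $\gamma>0$, then $u$ is the homoclinic loop of the forced pendulum, which has $P<0$ at points with $u<\pi$. This is impossible. If $\gamma=0$, then $u$ is a $2\pi$-kink, and along the sequence $v/v(0)$ converges to a positive solution of $y''=y\cos u$. The operator $-d^2/d\tau^2+\cos u$ is then nonnegative. But
\[
\int (u''^2+u'^2\cos u)=(1-\ve^{-2})\int u''^2<0 .
\]

If $v\equiv\pi$, then $P(0)^2/2+1+\pi\gamma=H_-$ forces $\gamma=P(0)=0$. This proves the claim.

Before $u$ reaches $\pi$, the energy gain is $\kappa\int P\,du+\sigma\int Q\,dv$. It tends to zero, because $u$ and $v$ have uniformly bounded variation there. So the claim applies and $\gamma\to0$.

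If the leading orbits reached $u=\theta+\pi$, the claim would give $w=\pi-v\to0$ at that point. There $H\le H_+$ gives $|P|\le w$, contrary to Lemma~\ref{corner}. Hence $u<\theta+\pi$ and $P>0$ throughout. The leading orbit cannot end at an equilibrium in $\cO$, since these have $u>\theta+\pi$. It is therefore a fluxon, and $v$ is increasing too. Centred at $u=\pi/2$, these fluxons converge to a monotone orbit in $[0,\pi]^2$ with $H=1$, which must join $(0,0)$ to $(\pi,\pi)$. By monotonicity the convergence is uniform.
\end{proof}

\begin{lemma}\label{compact}
$\cK$ is compact, and it is open in the set of connections. Each broken element passes through exactly one intermediate equilibrium, which is a saddle-focus.
\end{lemma}

\begin{proof}
\emph{Convergence.} By the proof of Theorem~\ref{t1}, $c$ stays away from $c_+$. Sequences with $c\to0$ converge by Lemma~\ref{ham}. If $c$ has a positive limit, so does $\gamma$. Otherwise translates centred at $v=\pi/4$ would converge, modulo $2\pi$ in $u$, to an equilibrium with $\gamma=0$ and $v=\pi/4$, and there is none. By (\ref{bounds}) a subsequence converges to a connection in $\overline\cO$.

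\emph{Equilibria.} Those with $\sin v=0$ are either sources or have energy in $H_-+\pi\gamma\mathbb Z$, so none is intermediate. The others in $0\le v\le\pi$ are
\[
F_n:\quad u=\pi/2+n\pi,\quad\cos v=(-1)^n\gamma,\quad H=\gamma(\pi/2+n\pi).
\]
At most one has energy in $(H_-,H_+)$, and it has $n\ge1$ because $D>0$. Its eigenvalues solve
\begin{equation}\label{char}
\lambda^2(\lambda-\ve\kappa)(\lambda-\sigma)=\ve^2\cos^2\theta .
\end{equation}
There is one root $\lambda_1<0$ and one root $\lambda_4>\max(\sigma,|\lambda_1|)$. On $[0,\sigma]$ the left side is at most $4\ve^2\kappa^4/27<\ve^2\cos^2\theta$. So the other roots are $\rho\pm i\omega$ with $\omega>0$. The reciprocals of the four roots sum to zero, which gives $\rho>0$.

\emph{The limit is regular.} An orbit that touches $v=0$ or $v=\pi$ has constant $v$, which its end points forbid. A point with $u=\pi$ and $P\le0$ would be followed by points with $u<\pi$ and $P<0$. It remains to exclude $P(0)=0$ at a point $(u_0,v_0)$ of the leading orbit with $u_0<\pi$.

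At such a point $P'=0$ and $P''\ge0$, so $\sin u_0\cos v_0=\gamma$ and $Q(0)\le0$. Hence $v_0<\pi/2<u_0$, and
\[
Q(0)^2/2>H_--\gamma(u_0+\cot u_0)\ge D .
\]
For $\tau>0$, as long as $u<3\pi/2$, we get $Q<-\sqrt{2D}\,e^{\sigma\tau}$ and $v<\pi/2$. Also $P\ge0$, since otherwise $u$ would return through $\pi$. Therefore
\[
(e^{-2\ve\kappa\tau}P^2/2)'\le(\sin u-\gamma)_+u',\qquad P\le\sqrt{2D}\,e^{\ve\kappa\tau}<|Q| .
\]
Thus $u+v$ decreases from a value below $3\pi/2$. These inequalities persist until $v=0$, a contradiction.

\emph{Openness.} Only the two tails need attention. With $z=u-\theta$, the flow on the local unstable manifold of $E_-$ is
\[
z'=\lambda_uz+O(z^2+v^2),\qquad v'=v\,(\lambda_v+O(|z|+|v|)).
\]
The sector $0<v<z<\delta$ is backward invariant and lies in $\cO$, also for nearby parameters. Every regular connection starts in it: the inequality $z''-\ve\kappa z'\le\ve^2z\cos\theta$ gives $z'\le\lambda_uz$, whereas $v'/v\to\lambda_v$. Near $E_+$ the plane $\{v=\pi,Q=0\}$ is invariant and divides the local stable manifold, and $u>\pi$ if $\gamma>0$. Near the static fluxon we use instead the forward invariant sector $0<\pi-v<\theta+\pi-u<\delta$ of that manifold.
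\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
By Lemma~\ref{compact}, $\overline\cC\subset\cK$. Represent a fluxon by $\mu$ and its unique point with $u=\pi/2$. Require that long backward and forward flows take this point to the local unstable manifold of $E_-$ and the local stable manifold of $E_+$. This describes the fluxons locally as the zeros of an analytic map $\mathbb R^5\to\mathbb R^4$. So they form a locally compact, locally path connected set.

If $\cC$ were compact, one such map would serve on an isolating neighbourhood of $\cC$. Its Brouwer degree at fixed $c$ would be independent of $c$. But it is $\pm1$ at $c=0$ by Lemma~\ref{static}, and $0$ near $c_+$ by Theorem~\ref{t1}. Hence $\cC$ is not compact.

Exhaust $\cC$ by compact sets, and choose nested components of their complements that are not relatively compact. Joining points of successive components gives a continuation path. The limit points of any such path lie in $\cK$ and are not fluxons, so Lemma~\ref{compact} describes them.
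\end{proof}

\section{Identical Junctions: Weak Damping}\label{sec2}

Let $\gamma_1=0.2172\ldots$ be the unique root of
\[
\sqrt{1-\gamma^2}+\gamma\arcsin\gamma=3\pi\gamma/2 .
\]

\begin{theorem}\label{t3}
For every $S\in(-1,0)$ there is an $\alpha_0>0$ such that the following holds for $J=1$ and $0<\alpha<\alpha_0$. Along every continuation path, $(c,\gamma)$ converges to a point $(c_*,\gamma_*)$. In polar coordinates $(R,\Theta)$ about this point,
\begin{equation}\label{spiral}
|\Theta|\to\infty,\qquad \ln R=-\frac\rho\omega\,|\Theta|+O(1),
\end{equation}
where $\rho\pm i\omega$ are the nonreal roots of (\ref{char}) at the centre. The profiles develop a plateau of unbounded length at $(\phi^1,\phi^2)=(2\pi+\arcsin\gamma_*,\pi-\arcsin\gamma_*)$. As $\alpha\to0$,
\[
c_*=c_+\Big(1-\frac{\alpha^2}8+o(\alpha^2)\Big),\qquad\gamma_*\to\gamma_1,\qquad
\frac\rho\omega\to\frac1{\sqrt3},\qquad\sup_{\cC}\gamma\to\frac2\pi .
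\]
\end{theorem}

In particular, at the single current $\gamma_*$ there are fluxons with infinitely many different speeds.

All limits in this section are taken along arbitrary sequences with $\alpha\to0$, so that $\kappa\to0$. We write $C$ and $m$ for positive constants independent of $\alpha$ and $\delta$, and $C_\delta$ and $m_\delta$ when they may depend on $\delta$. We first identify the saddle-focus.

\begin{lemma}\label{first}
For small $\alpha$, no element of $\cK$ has $\max u=2\pi-\theta$.
\end{lemma}

\begin{proof}
Otherwise $\ve\to0$ by Lemma~\ref{ham}. Centre at the maximum. The level $u=3\pi/2$, on which $H\ge3\pi\gamma/2$, was passed earlier. So $3\pi\gamma/2\le H\le H_+$ on the limit profile, which has $u\equiv2\pi-\theta$ and $P\equiv0$. At $v=\pi$, $Q=0$ its energy would be $3\pi\gamma/2-D$. By (F), then, $v\equiv0$, and $H\le H_+$ forces $\gamma\to0$.

At the maximum itself, $H\le H_+$ gives
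\[
1-\cos v\ge(\pi-2\theta)\tan\theta\ge1-\cos2\theta .
\]
So $v\ge2\theta$, which contradicts Lemma~\ref{corner} at $(\theta+2\pi,0)$.
\end{proof}

Thus $\cK'=\cK\cap\{\max u<2\pi-\theta\}$ is compact and open, and it contains $\overline\cC$. Its broken elements pass through $F_1=(3\pi/2,\pi/2+\theta)$. We call their leading orbits \emph{T-orbits}.

On a T-orbit $H<3\pi\gamma/2$, so $u<3\pi/2$. Next, $Q>0$, since after a zero of $Q$ the function $e^{-\sigma\tau}Q$ would decrease forever. Hence $v<\pi/2+\theta$, so $f<0$ for $u\ge\pi$, and $P>0$ throughout. Put
\[
y=\sin v,\qquad Y=\ln\tan(v/2),\qquad r=Y'=Q/y>0,\qquad x=3\pi/2-u .
\]
Then
\begin{equation}\label{ric}
r'=\sigma r+\cos u-r^2\cos v .
\end{equation}

\begin{lemma}\label{shape}
On T-orbits $\ve\to0$, $\sigma\to2$ and $\gamma\to\gamma_1$. For fixed small $\delta>0$ and small $\alpha$:
\begin{enumerate}
\item[(a)] on $x\ge\delta$, uniformly, $v\to0$, $m_\delta\le r\le3$ and $r'\ge-o(1)$;
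\item[(b)] on $u\le\pi-\delta$, $\sigma-2r\cos v\le-m_\delta$;
\item[(c)] on $u\ge\pi+\delta$, $r'<0$, $r\le2\sin x/\sigma$ and $\sigma-2r\ge m_\delta$;
\item[(d)] on $u\le9\pi/8$, $r\ge1/2$ and $y\le e^{-m/\ve}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{ham} gives $\ve\to0$. Since $v$ is increasing and below $\pi/2+\theta$, (F) shows that $v\to0$ on $x\ge\delta$. Consequently
\[
3\pi\gamma/2-H_-=\kappa\int P\,du-\int\cos u\sin v\,dv\to0,
\]
so $\gamma\to\gamma_1$. Centred at $u=\pi$, the functions $v/v(0)$ converge to a positive solution of $w''-\sigma w'+w=0$ on $\mathbb R$. Hence $\sigma\to2$.

Differentiating (\ref{ric}) gives
\[
r''=(\sigma-2r\cos v)r'-u'\sin u+r^3y^2 .
\]
For $u\ge\pi$ the last two terms have a positive sum. If $r'\ge0$ at such a point, $r$ would increase from then on, whereas $r\to0$. So $r'<0$, and $r^2-\sigma r+\sin x>0$. For $u\ge\pi+\delta$ this quadratic has distinct real roots, and by continuity from $x=0$, $r$ is below the smaller one. This gives (c).

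At $-\infty$ we have $r\to\lambda_v\in(\sigma,3)$. By (\ref{ric}), $r$ cannot rise through $3$ while $u\le\pi$, nor fall through $1+\delta/2$ while $u\le\pi-\delta$. This gives (b).

On $x\ge\delta$, any limit of translates of $r$ is a bounded entire solution of $r'=2r+\cos u-r^2$ with $u$ constant. It lies between $1\pm\sqrt{1+\cos u}$ and has $r'\ge0$. This gives the remaining bounds on $r$ and $r'$. Finally, the passage from $u=9\pi/8$ to $5\pi/4$ takes time at least $m/\ve$, with $r\ge m$. This gives the bound on $y$.
\end{proof}

The next two lemmas prove that the T-point is generic.

\begin{lemma}\label{flip}
For small $\alpha$, every broken element of $\cK'$ has these properties.
\begin{enumerate}
\item[(i)] Its second orbit is not on the strong unstable manifold of $F_1$.
\item[(ii)] Along its T-orbit, the variational equation has a solution that decays at $-\infty$ and grows at the rate $\lambda_4$ at $+\infty$.
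\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{char}), $\lambda_4\to2$ and the other roots tend to zero. So the strong unstable manifold converges, on compact parts, to the line $x=P=0$, $Q=2(v-\pi/2-\theta)$. Both halves leave $0\le v\le\pi$, which proves (i).

For (ii), write the variations of $u$ and $v$ as $p$ and $q=ys$. Then
\begin{align*}
s''&=(\sigma-2r\cos v)s'+r^2y^2s-p\sin u,\\
p''&=\ve\kappa p'+\ve^2(p\cos u\cos v-y^2s\sin u).
\end{align*}
Take the solution belonging to $\lambda_v$ at $-\infty$. It has $s\to1$ and $s',p,p'=O(y^2)$ there.

Consider first $x\ge\delta$. As long as $s>0$ and $s'>-rs$, the logarithmic derivative of $y^2s$ is at least $m_\delta$. The homogeneous equation for $p$ has growth rates $O(\ve)$, so variation of constants gives
\begin{equation}\label{psmall}
|p|+|p'|\le C_\delta\ve^2y^2s .
\end{equation}
Then $r^2y^2s-p\sin u\ge r^2y^2s/2$, and so $s'>0$. These inequalities therefore hold on all of $x\ge\delta$. For $g=s'/s>0$ they give
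\[
(g/y^2)'\ge(\sigma-4r-g)\,g/y^2+r^2/2 .
\]
In particular $g/y^2\ge m$ at $x=1/10$.

Suppose that $g<1$ throughout $\delta\le x\le1/10$. There $r\le1/8$, so $g/y^2$ grows at a rate of at least $1/4$ for a time of at least $m/\ve$. Thus $g\ge my^2e^{m/\ve}$ at $x=\delta$. On the other hand, $P\,dP/du\ge-2$ gives $P^2\le4x$, and $P'\le-\ve\gamma/2$ while $u\ge\pi$ and $v\le\pi/2$. So the passage from $x=\delta$ to $Y=0$ takes time at most $C\sqrt\delta/\ve$, and $y\ge e^{-C\sqrt\delta/\ve}$ at $x=\delta$. For small $\delta$ this contradicts $g<1$.

At a point of this interval with $g\ge1$, (\ref{psmall}) puts the solution in the cone
\[
q'\ge q>0,\qquad |p|+|p'|/\ve\le q/4 .
\]
This cone is forward invariant for $x\le1/10$. Indeed, where $q'=q$ we have $q''-q'\ge(\sigma-1-\frac1{10}-\frac14)q>0$, and the derivative of $|p|+|p'|/\ve$ is $O(\ve q)$. Hence $q$ grows at least like $e^\tau$, and only $\lambda_4$ is that large.
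\end{proof}

Follow the branch of the one-dimensional stable manifold of $F_1$ that contains the T-orbit backward to a fixed section near $E_-$. Let $G(\mu)\in\mathbb R^2$ be its displacement there from the two-dimensional unstable manifold of $E_-$.

\begin{lemma}\label{rank}
For small $\alpha$, the matrix $DG$ is invertible at every T-orbit.
\end{lemma}

\begin{proof}
Suppose that it has a kernel along a sequence $\alpha\to0$. Denote derivatives in a kernel direction by a hat, and normalize $|\hat\sigma|+|\hat\gamma|=1$. Since $\hat\sigma/\sigma=(1/c+c/b)\hat c$, $\hat\kappa/\kappa=(1/c+c/a)\hat c$ and $b\to0$,
\[
\hat\kappa=o(1),\qquad \chi:=\hat\ve/\ve=-\hat\sigma/2+o(1).
\]
Put $s=\hat Y$. We estimate the variation from both ends and match at $u_1=\pi+2\delta$.

\emph{Step 1: near $F_1$.} Let $h=\ve^{1/3}$, $x=h^2X$, $P=h\Pi$ and $r=h^2W$. Then
\begin{gather*}
X'=-h^2\Pi,\qquad \Pi'=h^2(\kappa h\Pi-\cos x\cos v-\gamma),\qquad Y'=h^2W,\\
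W'=\sigma W-h^{-2}\sin(h^2X)-h^2W^2\cos v .
\end{gather*}
By Fenichel's theorem \cite{fen}, compact parts of the normally repelling manifold $W=X/\sigma$ persist, smoothly in $(h,\sigma,\gamma)$. In the time $h^2\tau$ the flow on it is a regular perturbation of
\[
\dot X=-\Pi,\qquad\dot\Pi=-\cos v-\gamma,\qquad\dot Y=X/\sigma .
\]
Here $F_1$ is hyperbolic with one stable direction. Backward along its stable branch with $X>0$, both $X$ and $\Pi$ increase and $Y\to-\infty$.

So at any fixed level $Y=Y_0<0$, the quantities $X,\Pi,W$ have positive limits and bounded derivatives in $(h,\sigma,\gamma)$, and $r/x\to1/2$. Since $\hat h=O(h)$, the variations $s$, $\eta=\hat P/P$ and $\hat r/r$, taken at fixed $u$, are bounded there. A subscript $0$ refers to this level, and $K$ denotes constants that may depend on $Y_0$ and $\delta$.

\emph{Step 2: backward to $u_1$.} The variations at fixed $u$ satisfy
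\begin{align}
d(P^2\eta)/dx&=-\kappa P\eta-P\hat\kappa+\hat\gamma+y^2s\sin u,\label{v1}\\
\hat r'&=(\sigma-2r\cos v)\hat r+r^2y^2s+r\hat\sigma-(\chi+\eta)r',\label{v2}\\
ds/dY&=\hat r/r-\chi-\eta .\label{v3}
\end{align}
Let $M=\sup y^2|s|$ on this stretch. Here $\cos v>0$, so $P^2\ge P_0^2+\gamma(x-x_0)$, and (\ref{v1}) gives $|\eta|\le K+CM$.

Next, $r\ge\frac13\sin x$. This holds at $Y_0$. At a point of equality, in backward time, $r$ increases at a rate of at least $\frac13\sin x$, while $x$ increases at the rate $\ve P\le2\ve\sqrt x=o(x)$. Hence $|r'|\le Cr$. By Lemma~\ref{shape}(c), in backward time (\ref{v2}) is contracting and $r$ increases. So $|\hat r|/r\le K+C_\delta M$, and (\ref{v3}) gives
\[
|s|\le K+(Y_0-Y)(K+C_\delta M).
\]
As $y\le2e^Y$, we find $M\le K+C_\delta e^{2Y_0}M$. Fix $Y_0$ so negative that this bounds $M$. Then $\eta$ is bounded, and $\int y^2|s|\,dx\to0$ by bounded convergence. Integrating (\ref{v1}), we obtain at $u_1$
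\begin{equation}\label{match}
P\hat P=(3\pi/2-u_1)\hat\gamma+o(1),\qquad \hat r=O(1),\qquad y^2s=o(1).
\end{equation}

\emph{Step 3: from $E_-$.} Fix the time origin by $u(0)=u_1$, and take variations at fixed slow time $\ve\tau\le0$. At the origin they agree with those of Step 2. Write $p=\hat u$, and use a dot for the slow time derivative. Then $p(0)=0$, $s'=\hat r-\chi r$, and
\begin{align}
\ddot p-\kappa\dot p-p\cos u\cos v&=P\hat\kappa-\hat\gamma-y^2s\sin u,\label{v4}\\
\hat r'-(\sigma-2r\cos v)\hat r&=r^2y^2s-p\sin u+r\hat\sigma-\chi r' .\label{v5}
\end{align}
Because $\hat G=0$, the variation is tangent to the family of unstable manifolds of $E_-$. On these, $r$ is locally a smooth function of $(u,v,\mu)$. So for each $\alpha$ the functions $p$, $ys$ and $\hat r$ are bounded. Let now $M=\sup_{\tau\le0}y^2|s|$.

In slow time $u$ converges uniformly to the solution $\bar u$ of $\ddot u=\sin u-\gamma_1$ that rises from $\arcsin\gamma_1$ to $u_1$. The limiting operator in (\ref{v4}), with $p(0)=0$, is invertible on bounded functions: its bounded homogeneous solutions are the multiples of $\dot{\bar u}$, and $\dot{\bar u}(0)>0$. Therefore
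\begin{equation}\label{pb}
\sup(|p|+|\dot p|)\le K(|\hat\gamma|+|\hat\kappa|+M).
\end{equation}
Equation (\ref{v5}) is contracting for $u\le\pi-\delta$, and the remaining time is at most $C\delta/\ve$. So $|\hat r|\le Ke^{C\delta/\ve}(1+M)$. Integrate $s'$ backward from the origin, using (\ref{match}) and the bound $y\le2e^{-m/\ve}e^{\tau/2}$ from Lemma~\ref{shape}(d). The result is
\[
M\le o(1)+Ke^{(C\delta-2m)/\ve}(1+M).
\]
Hence $M\to0$ if $\delta$ was chosen small.

Pass to the limit in (\ref{v4}), multiply by $\dot{\bar u}$ and integrate. This gives $P\hat P=-(u_1-\theta)\hat\gamma+o(1)$ at $u_1$. Comparison with (\ref{match}) shows that $\hat\gamma\to0$. By (\ref{pb}), $p\to0$ uniformly, and we may assume $\hat\sigma\to1$.

By Lemma~\ref{shape}(a),(d), the right side of (\ref{v5}) is then at least $1/4$. By (b), $\hat r>0$ for all $\tau\le0$. By (c), $\hat r'\ge1/4$ for $\pi+\delta\le u\le u_1$. So $\hat r(0)\ge m\delta/\ve$, contradicting (\ref{match}).
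\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
The limit points of a continuation path form a compact connected set of broken elements of $\cK'$. By Lemma~\ref{rank} their parameter values are isolated. So $\mu\to\mu_*$, and all limit points share one T-orbit.

What remains is the local T-point argument of \cite{byk,gs}, which we carry out in our four-dimensional setting. Near $F_1$ take coordinates $\zeta_1\in\mathbb R$ and $Z=(\zeta,\zeta_4)\in\mathbb C\times\mathbb R$, belonging to $\lambda_1$, $\rho+i\omega$ and $\lambda_4$. Choose them so that the stable and unstable manifolds are $Z=0$ and $\zeta_1=0$. Far along the path, the fluxon meets $\zeta_1=\delta$ at time $0$ and $|Z|=\delta$ at a time $T\to\infty$. By hyperbolicity $\int_0^T(|\zeta_1|+|Z|)$ is bounded.

For small $\delta$ the cone $|\zeta_4|\le|\zeta|$ is backward invariant. By Lemma~\ref{flip}(i) and compactness, it contains $Z(T)$. In this cone $\zeta'/\zeta=\rho+i\omega+O(|\zeta_1|+|Z|)$, so
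\begin{equation}\label{log}
\log\zeta(0)=\log\zeta(T)-(\rho+i\omega)T+O(1).
\end{equation}
The orbits in the stable manifold of $E_+$ form a circle. The second orbits of the limit points fill a compact connected part of it, which omits those with $v>\pi$. This part is a point or an arc. Hence a continuous branch of $\log\zeta(T)$ stays bounded along the path.

Any limit of $Z(0)/|Z(0)|$ starts a solution of the variational equation that stays in the cone, and so grows more slowly than $e^{\lambda_4\tau}$. In the section $\zeta_1=\delta$, such initial values form a plane, which is a graph over $\zeta$. By Lemma~\ref{flip}(ii) this plane is transversal to the unstable manifold of $E_-$. Since the fluxon lies on that manifold,
\[
G(\mu)=A\zeta(0)+o(|\zeta(0)|),
\]
where $A$ is an invertible real linear map. By Lemma~\ref{rank}, $\mu-\mu_*$ has the same form. It is exponentially small in $T$, so $\rho$ and $\omega$ in (\ref{log}) may be evaluated at $\mu_*$. Thus $\ln R=-\rho T+O(1)$ and $|\Theta|=\omega T+O(1)$, which is (\ref{spiral}).

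Lemma~\ref{shape} gives $\gamma_*\to\gamma_1$ and $\sigma\to2$, and the latter is the expansion of $c_*$. The three small roots of (\ref{char}) satisfy $\lambda^3\sim-\frac12\ve^2\cos^2\theta$, so $\rho/\omega\to1/\sqrt3$.

Finally, (\ref{current}) gives $\sup_\cC\gamma\le2/\pi+o(1)$. The value of $v$ at $u=\pi$ is close to $\pi$ near the static fluxon, and close to $0$ far along the path. So some fluxon passes through $(u,v)=(\pi,\pi/2)$. For these fluxons $\ve\to0$ by Lemma~\ref{ham}, and (F) gives $\pi\gamma=H_+-H_-\ge2-o(1)$.
\end{proof}

\section{Unequal Junctions}\label{sec3}

For $J\neq1$ the planes $\{v=Q=0\}$ and $\{v=\pi,Q=0\}$ are no longer invariant, and the sign arguments above fail. The compactness and openness of $\cK$ take their place. The energy, now with potential $\frac12(\cos\phi^1+J^{-1}\cos\phi^2)+\gamma u$, is still a Lyapunov function. We define the primary branch $\cC_J$ as before, starting from the continuation of the static fluxon.

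\begin{theorem}\label{t4}
Let $5\alpha^2(1+S)\le2|S|$. There is a $\Delta=\Delta(S,\alpha)>0$ such that, for $|J-1|<\Delta$, the conclusions of Theorem~\ref{t2} hold for $\cC_J$, and $\sup_{\cC_J}c<c_+$. If also $\alpha<\alpha_0$, then along every continuation path $(c,\gamma)$ converges in a spiral of the form (\ref{spiral}).
\end{theorem}

\begin{proof}
Use $\cK'$ in place of $\cK$ if $\alpha<\alpha_0$. Take $\delta$ so small that, within distance $2\delta$ of $\cK$, we have $c<c_+$ and $\gamma<0.99$, and all connections for $J=1$ belong to $\cK$.

For $J$ near $1$, no fluxon is at distance exactly $\delta$ from $\cK$. To see this, take a sequence of such fluxons with $J\to1$. If $c$ has a positive limit, so does $\gamma$, as in Lemma~\ref{compact}. A subsequence then converges to a connection for $J=1$ at distance $\delta$, which is impossible. If $c\to0$, the nearest elements of $\cK$ have $c\le2\delta$. By Lemma~\ref{ham}, for small $\delta$ the fluxons then belong to the local family through the static fluxon. They converge to it, which is again impossible.

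By connectedness, $\cC_J$ stays within $\delta$ of $\cK$. This gives the bounds and the compactness of its closure. Its only element with $c=0$ is the nondegenerate static one, and its fluxons cross $u=\pi/2$ once and transversally. The degree argument therefore applies unchanged.

As $\delta\to0$ and $J\to1$, the broken limit points of $\cC_J$ approach the compact set of broken elements of $\cK$. So they pass through a single saddle-focus. The conclusions of Lemmas~\ref{flip} and~\ref{rank} are open conditions, and hence hold for them when $\alpha<\alpha_0$. They stay close to the strip $0\le v\le\pi$, so they omit part of the stable manifold of $E_+$. The proof of (\ref{spiral}) used nothing else.
\end{proof}

Thus, at fixed positive damping, $J=1$ is not the threshold for the primary branch to reach the Swihart velocity. For $J$ slightly below $1$ the branch still ends short of $c_+$, contrary to what the criterion $J<1$ of \cite{gmu,svg} suggests. Faster fluxons on other branches are not excluded when $J\ne1$.

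\section{Conclusion}\label{sec4}

For weakly damped and nearly identical junctions, the characteristic that starts from rest winds infinitely often around a T-point. As it does so, a growing stretch of the second junction is held at its unstable equilibrium. For identical junctions, in the limit $\alpha\to0$, the largest current is $2/\pi$, the centre is at $\gamma=0.2172\ldots$, and the mean contraction per half turn is $e^{-\pi/\sqrt3}\approx0.163$.

The values $S=-0.25$ and $\alpha=0.17$ used in \cite{svg} are covered by Theorems~\ref{t1} and~\ref{t2} and by the first part of Theorem~\ref{t4}. Theorem~\ref{t1} gives $c<0.86292$, while $c_+=0.86603$ and the largest speed tabulated there is $0.86254$.

The constant $\alpha_0$ is not explicit, so we have not proved (\ref{spiral}) at $\alpha=0.17$. The published data are consistent with it. At $c=0.86254$ and $\gamma=0.513$, Eq.~(\ref{char}) gives $e^{-\pi\rho/\omega}\approx0.155$, and the last three turning points in \cite{svg} give the ratio $0.157$.

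An explicit $\alpha_0$, the stability of the fluxons on the spiral, and a rigorous description of the branch for $J$ far from $1$ remain open.

\end{document}
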